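\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PSH}{\mathrm{PSH}}
\newcommand{\ddc}{\mathrm{dd}^{\mathrm{c}}}
\newcommand{\dc}{\mathrm{d}^{\mathrm{c}}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\newcommand{\eq}{\mathrm{eq}}
\DeclareMathOperator{\usc}{usc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}

\title{The inverse problem for partial equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Darvas and Xia proved that the partial Bergman measures of a singular metric converge to its partial equilibrium measure. We ask which measures arise in this way. For a K\"ahler form $\theta$, the non-zero ones are exactly the restrictions of $\theta^n$ to closed sets of positive volume, and countably many point poles suffice. It follows that the spectral subspaces of a Toeplitz operator agree, up to $o(k^n)$ in trace norm, with spaces of sections cut out by multiplier ideals. This answers a question of Darvas and Xia. For a big class and an arbitrary weighted compact set, every Borel set of positive equilibrium mass carries a partial equilibrium measure with almost all of that mass.
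\end{abstract}

\section{Introduction}

There are two well studied ways of selecting a positive fraction of the sections of a high power of a line bundle. One can impose vanishing conditions, most generally through the multiplier ideals of a singular metric \cite{RWN17,DX24}. Or one can keep the eigensections of a quantized Hamiltonian below a fixed energy \cite{ZZ19}. In both cases the density of states converges to a part of the equilibrium measure.

In the second case this part is a sublevel set of the Hamiltonian, so it is essentially arbitrary. In the first case it is the contact set of a free boundary problem, and one might expect it to be very special. We show that it is not.

\paragraph{Prescribing the partial equilibrium.}
Let $X$ be a connected compact K\"ahler manifold of dimension $n$ and let $\theta$ be a smooth closed real $(1,1)$-form. We put $\ddc=\frac{\mathrm i}{2\pi}\partial\bar\partial$ and $\theta_u=\theta+\ddc u$, and we write $\theta_u^n$ for the non-pluripolar Monge--Amp\`ere measure. Lelong numbers are normalized by $\nu(\log|z|^2,0)=1$. The sheaf $\I(u)$ consists of the germs $f$ with $|f|^2e^{-u}$ locally integrable.

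We write $h\preceq_\I u$ if $\I(th)\subseteq\I(tu)$ for all $t>0$, and we set
\[
P[u]_\I=\sup\{h\in\PSH(X,\theta):\ h\le0,\ h\preceq_\I u\}.
\]
A potential is \emph{$\I$-model} if $u=P[u]_\I$. Following \cite{DX24}, $\theta^n_{P[u]_\I}$ is the \emph{partial equilibrium measure} of $u$. It is the restriction of $\theta^n$ to the closed set $\{P[u]_\I=0\}$. Our first result is the converse.

\begin{theorem}\label{thm:closed}
Let $\theta$ be a K\"ahler form and let $A\subseteq X$ be closed, with $\int_A\theta^n>0$. There are at most countably many distinct points $x_i\in X\setminus A$ and rational numbers $\lambda_i>0$, with $\sum_i\lambda_i^n=\int_{X\setminus A}\theta^n$, such that
\begin{equation}\label{eq:green}
u:=\sup\{h\in\PSH(X,\theta):\ h\le0,\ \nu(h,x_i)\ge\lambda_i\text{ for all }i\}
\end{equation}
is an $\I$-model potential satisfying
\[
\{u=0\}=A,\qquad \theta_u^n=\one_A\,\theta^n.
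\]
In particular, the non-zero partial equilibrium measures of $\theta$ are exactly the restrictions of $\theta^n$ to closed sets of positive volume.
\end{theorem}

Nothing is assumed about the boundary of $A$. For instance, $A$ can be a Cantor set of positive volume.

When $n=1$ and $\theta$ is flat, one can take for the $x_i$ the centers of disjoint discs filling $X\setminus A$ up to a null set, if one drops the rationality of the $\lambda_i$ and asks only for the identity of measures. This idea goes back to Wolff \cite{Wo21} and is familiar in the theory of quadrature domains \cite{Sa82}. Our construction is a nonlinear version of it. Green functions with finitely many poles on compact K\"ahler manifolds were studied in \cite{CG09}, and the relation between such poles and K\"ahler packings in \cite{Tr21}.

\paragraph{Spectral subspaces and multiplier ideals.}
Suppose that $\theta=c_1(L,h_L)$ is the K\"ahler curvature form of a Hermitian line bundle. Give $H^0(X,L^k)$ the $L^2$ product defined by $h_L^k$ and $\theta^n$. For a subspace $V$, let $\Pi_V$ be the orthogonal projection onto $V$. Its normalized density of states is the measure
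\[
\beta(V)=\frac{n!}{k^n}\sum_j|s_j|^2_{h_L^k}\,\theta^n,\qquad (s_j)\text{ an orthonormal basis of }V.
\]

Let $H\in C^0(X,\mathbb R)$, with Toeplitz operators $T_k(H)$. Let $\hat H_k$ be self-adjoint operators with $\hat H_k-T_k(H)\to0$ in operator norm. For $E\in\mathbb R$, let $S_k$ be the span of the eigensections of $\hat H_k$ with eigenvalue less than $E$. For smooth $H$, the subspaces studied by Zelditch and Zhou \cite{ZZ19} are of this form.

Darvas and Xia ask in the introduction of \cite{DX24} whether the allowed region $\{H<E\}$ is the contact set of an $\I$-model envelope for some singularity and some smooth weight. Contact sets are closed, so the region has to be read as $\{H\le E\}$. Theorem~\ref{thm:closed} then gives a positive answer, with weight zero. Moreover, the subspaces themselves can be matched.

\begin{theorem}\label{thm:spectral}
Assume that $\{H<E\}$ is non-empty and that $\{H=E\}$ has volume zero. Let $u$, $x_i$, $\lambda_i$ be as constructed in Theorem~\ref{thm:closed} for $A=\{H\le E\}$. Let $V_k$ be either $H^0(X,L^k\otimes\I(ku))$ or the linear system
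\[
W_k=\{s\in H^0(X,L^k):\ \ord_{x_i}s>k\lambda_i-n\text{ for all }i\}.
\]
Then:
\begin{itemize}
\item[\textup{(i)}] $\|\Pi_{V_k}-\Pi_{S_k}\|_1=o(k^n)$, where $\|\cdot\|_1$ is the trace norm;
\item[\textup{(ii)}] $\beta(V_k)\to\one_A\theta^n$ in total variation, and the density of $\beta(V_k)$ decays exponentially in $k$, uniformly on compact subsets of $\{H>E\}$.
\end{itemize}
\end{theorem}

For each $k$, only finitely many points impose conditions on $W_k$. Thus a spectral subspace is asymptotically a linear system with assigned multiple points. Finski \cite{Fi25a} proved a result in the opposite direction: the weight operator of a bounded submultiplicative filtration is asymptotically a Toeplitz operator.

\paragraph{Big classes and weighted compact sets.}
Now let $\{\theta\}$ be a big class, let $K\subseteq X$ be compact and non-pluripolar, and let $v\in C^0(K)$. For $u\in\PSH(X,\theta)$ put
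\[
P_K[u]_\I(v)=\usc\sup\{h\in\PSH(X,\theta):\ h|_K\le v,\ h\preceq_\I u\},\qquad
\mu_u=\theta^n_{P_K[u]_\I(v)}.
\]
When $u$ has minimal singularities, $\mu_u$ is the equilibrium measure $\mu_\eq$ of \cite{BB10}. One always has $\mu_u\le\mu_\eq$. The measure $\mu_\eq$ may be singular, and there need not be any open set on which the envelope is strictly plurisubharmonic. Even so, the partial equilibrium can be confined to any prescribed set.

\begin{theorem}\label{thm:general}
Let $B\subseteq K$ be a Borel set and let $0<\varepsilon<\mu_\eq(B)$. There is an $\I$-model potential $u$ with
\[
\mu_u\le\one_B\,\mu_\eq,\qquad \mu_u(X)\ge\mu_\eq(B)-\varepsilon.
\]
The weak closure of $\{\mu_u:u\in\PSH(X,\theta)\}$ is the set of all measures $\mu$ with $0\le\mu\le\mu_\eq$.
\end{theorem}

The loss $\varepsilon$ cannot be removed, even for a circle in $\mathbb P^1$ (Remark~\ref{rem:circle}).

Suppose in addition that $\theta=c_1(L,h_L)$ and that $\sigma$ is a Bernstein--Markov measure for $(K,v)$. Define $T_k$, $S_k$ and $\beta$ as before, using the norm $\int_K|s|^2_{h_L^k}e^{-kv}\,\dd\sigma$.

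\begin{corollary}\label{cor:BM}
Let $H\in C^0(K,\mathbb R)$ and assume that $\mu_\eq(\{H=E\})=0$. For every $\varepsilon>0$ there is $u\in\PSH(X,\theta)$ with
\[
\limsup_{k\to\infty}k^{-n}\big\|\Pi_{H^0(X,L^k\otimes\I(ku))}-\Pi_{S_k}\big\|_1\le\varepsilon.
\]
\end{corollary}

The proofs rest on a covering argument. Where a potential is smooth and strictly plurisubharmonic, small logarithmic poles absorb a fixed fraction of its Monge--Amp\`ere mass, and nothing changes elsewhere. Repeating this empties any given open set. The domination principle then shows that the limit is determined by its poles, which gives Theorem~\ref{thm:closed}.

For Theorem~\ref{thm:general} we apply the same operation to a smooth approximation of the equilibrium potential on a K\"ahler modification. We return to the original weight by an energy estimate that is uniform in the number and position of the poles.

\paragraph{Scope.}
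These results settle the question of \cite{DX24} at leading order. We do not show that $V_k$ reproduces the error function profile of \cite{ZZ19} along $\{H=E\}$. For general $(K,v)$ we describe only the closure of the set of partial equilibria. The theorems complement those of \cite{DX24} and are narrower in reach. They do not bear on the larger open problem about volumes, the transcendental Morse inequality on arbitrary compact complex manifolds; see \cite{To26,LMMQ26} for the K\"ahler case.

\paragraph{Organization.}
Section~\ref{sec:pre} states the results that we quote. Section~\ref{sec:poles} contains the covering argument and the proof of Theorem~\ref{thm:closed}. Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}. Theorem~\ref{thm:spectral} and Corollary~\ref{cor:BM} are proved in Section~\ref{sec:quant}.

\section{Preliminaries}\label{sec:pre}

In this section $\{\theta\}$ is big. We write $\|\mu\|$ for the total variation of a signed measure.

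\subsection{Envelopes and non-pluripolar masses}

We write $h\preceq u$ if $h\le u+C$ for some constant $C$, and $h\simeq u$ if both $h\preceq u$ and $u\preceq h$. For an upper semicontinuous function $f$, put
\[
P[u](f)=\usc\sup\{h\in\PSH(X,\theta):\ h\le f,\ h\preceq u\},\qquad P[u]=P[u](0).
\]
We use the following facts about $u,\varphi\in\PSH(X,\theta)$.

\begin{itemize}
\item[(F1)] If $u\preceq\varphi$, then $\int_X\theta_u^n\le\int_X\theta_\varphi^n$ \cite{WN19}.

\item[(F2)] If $u\preceq\varphi$, then $\theta^n_{P[u](\varphi)}\le\one_{\{P[u](\varphi)=\varphi\}}\theta_\varphi^n$. Also $\theta^n_{P[u]}\le\one_{\{P[u]=0\}}\theta^n$ \cite[Theorem~3.8]{DDL18}.

\item[(F3)] If $f$ is smooth and $u\le f$, then $\one_{\{u=f\}}\theta_u^n=\one_{\{u=f\}}\theta_f^n$ \cite{DT21}.

\item[(F4)] Suppose that $u\le\varphi$, that $\int_X\theta_u^n=\int_X\theta_\varphi^n>0$, and that $u=\varphi$ almost everywhere for $\theta_u^n$. Then $u=\varphi$. This is the domination principle \cite[Proposition~3.11]{DDL18}.

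\item[(F5)] Let $Z\subset X$ be finite and let $\Theta$ be a closed positive $(n-1,n-1)$-current. Let $f,g$ be bounded differences of quasi-psh functions that are locally bounded outside $Z$. Then
\[
\int_{X\setminus Z}f\,\ddc g\wedge\Theta=-\int_{X\setminus Z}\dd f\wedge\dc g\wedge\Theta
\]
by \cite[Theorem~1.14]{BEGZ10}.
\end{itemize}

The potential $P[u]_\I$ is $\I$-model and has the same multiplier ideals as $u$ \cite{DX24}. An $\I$-model potential satisfies $u\le P[u]\le P[u]_\I=u$. So (F2) and (F3) give
\begin{equation}\label{eq:contact}
\theta_u^n=\one_{\{u=0\}}\theta^n\qquad\text{for every $\I$-model $u$.}
\end{equation}

Suppose that the pullback of $u$ to a smooth modification has analytic singularity type, that is, it is locally $c\log\sum|f_j|^2+O(1)$ with $c\in\mathbb Q_{>0}$. Then \cite[Lemmas~3.1 and~3.2]{DX24} give
\begin{equation}\label{eq:analytic}
P[u]_\I=P[u]\simeq u.
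\end{equation}

\subsection{Partial equilibrium measures}

Fix $(K,v)$. Let $\varphi_\eq$ be the envelope $P_K[u]_\I(v)$ for $u$ with minimal singularities, so that $\mu_\eq=\theta^n_{\varphi_\eq}$. The potential $\varphi_\eq$ has minimal singularities.

\begin{lemma}\label{lem:monotone}
Suppose that $u\simeq P[u]_\I$ and $\int_X\theta_u^n>0$. Then
\[
P_K[u]_\I(v)=P[u](\varphi_\eq)\simeq u,\qquad\text{and hence}\qquad \mu_u(X)=\int_X\theta_u^n.
\]
If $u'$ satisfies the same hypotheses and $u\preceq u'$, then $\mu_u\le\mu_{u'}\le\mu_\eq$.
\end{lemma}

\begin{proof}
If $h\preceq_\I u$, then $h\preceq P[u]_\I\simeq u$. So the conditions $h\preceq_\I u$ and $h\preceq u$ are equivalent, and the identity of envelopes is \cite[Corollary~5.5]{DX24}. For large $C$ we have $u-C\le P[u](\varphi_\eq)\le P[u]_\I+C$. This gives the singularity type, and (F1) gives the mass.

If $u\preceq u'$, the envelopes $P[u](\varphi_\eq)$ and $P[u]\big(P[u'](\varphi_\eq)\big)$ have the same candidates. Both inequalities now follow from (F2).
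\end{proof}

The measure $\mu_u$ depends only on $P[u]_\I$, and it vanishes if $P[u]_\I$ has zero mass \cite[Lemma~5.2]{DX24}. Hence $\mu_u\le\mu_\eq$ for every $u$.

Finally we recall \cite[Theorem~1.2]{DX24}. If $\theta=c_1(L,h_L)$ and $\sigma$ is a Bernstein--Markov measure for $(K,v)$, then
\begin{equation}\label{eq:DX}
\beta\big(H^0(X,L^k\otimes\I(ku))\big)\rightharpoonup\mu_u\qquad\text{for every }u\in\PSH(X,\theta).
\end{equation}
The case of minimal singularities, $\beta(H^0(X,L^k))\rightharpoonup\mu_\eq$, is due to \cite{BBWN11}.

\section{Potentials with point poles}\label{sec:poles}

In this section $\theta$ is a K\"ahler form.

\subsection{Absorbing mass by poles}

Let $\mathcal P(X,\theta)$ be the set of functions $w$ for which there are a finite set $Z_w=\{x_i\}$ and rational numbers $\lambda_i>0$ such that:
\begin{itemize}
\item $w$ is smooth and $\theta_w>0$ on $X\setminus Z_w$;
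\item in some holomorphic coordinates centered at $x_i$, the function $w-\lambda_i\log|z|^2$ is smooth and strictly $\theta$-psh near $x_i$.
\end{itemize}
Such a $w$ is $\theta$-psh and has analytic singularity type.

Let $\pi:X'\to X$ be the blow-up of $Z_w$, with exceptional divisors $E_i$. Then
\begin{equation}\label{eq:blowup}
\pi^*\theta_w=\theta'+\sum_i\lambda_i[E_i],\qquad\theta'\text{ a K\"ahler form on }X'.
\end{equation}
Indeed, near $E_i$ the form $\theta'$ is the sum of the pullback of a K\"ahler form on $X$ and $\lambda_i$ times the pullback of the Fubini--Study form of $\mathbb P^{n-1}$. These two semipositive forms have no common kernel. Since $(-E_i)^n=-1$, we obtain
\begin{equation}\label{eq:mass}
\int_X\theta_w^n=\int_X\theta^n-\sum_i\lambda_i^n.
\end{equation}

By the Schwarz lemma, $h\preceq w$ if and only if $\nu(h,x_i)\ge\lambda_i$ for all $i$. Together with \eqref{eq:analytic}, this gives
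\begin{equation}\label{eq:finitegreen}
P[w]_\I=P[w]=\sup\{h\in\PSH(X,\theta):\ h\le0,\ \nu(h,x_i)\ge\lambda_i\text{ for all }i\}\simeq w.
\end{equation}

\begin{lemma}\label{lem:absorb}
There is $c_n\in(0,1)$, depending only on $n$, with the following property. Let $w\in\mathcal P(X,\theta)$ and let $U\subseteq X$ be open. Then there is $w'\in\mathcal P(X,\theta)$ such that $w'\le w$, $w'=w$ outside a compact subset of $U\setminus Z_w$, and
\[
\int_U\theta_{w'}^n\le(1-c_n)\int_U\theta_w^n.
\]
\end{lemma}

\begin{proof}
Fix a smooth function $\chi_0:\mathbb C^n\to[0,1]$ with compact support in the open unit ball and equal to $1$ near $0$. Put $g=\chi_0\log|z|^2\le0$. Choose a rational $\kappa>0$, depending only on $n$, with
\[
\kappa\,\ddc g\ge-\tfrac14\ddc|z|^2.
\]

Let $m=\int_U\theta_w^n$, and choose a compact set $M\subseteq U\setminus Z_w$ with $\int_M\theta_w^n\ge m/2$. The form $\theta_w$ is K\"ahler near $M$. By compactness, there is a rational $r>0$ such that each $x\in M$ is the center of a holomorphic chart $z_x$ with the following properties: the closed ball $\{|z_x|\le5r\}$ is defined, it lies in $U\setminus Z_w$, and on it
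\[
\tfrac12\ddc|z_x|^2\le\theta_w\le2\,\ddc|z_x|^2.
\]

Let $d$ be the distance of $\theta_w$ on $X\setminus Z_w$, scaled so that $\ddc|z|^2$ gives the Euclidean distance. Choose a maximal $3r$-separated subset $\{y_1,\dots,y_N\}$ of $M$. The ball $\{|z_{y_l}|\le r\}$ lies within distance $\sqrt2\,r$ of $y_l$, so these balls are disjoint. By maximality, the $d$-balls of radius $3r$ about the $y_l$ cover $M$. Each of them lies in $\{|z_{y_l}|<5r\}$, because $5/\sqrt2>3$. Since $\int_{\{|z|<t\}}(\ddc|z|^2)^n=t^{2n}$, we obtain
\[
\frac m2\le N\,2^n(5r)^{2n}=50^nNr^{2n}.
\]

Define
\[
w'=w+\kappa r^2\sum_{l=1}^Ng(z_{y_l}/r).
\]
On the $l$-th ball we have $\theta_{w'}\ge\frac14\ddc|z_{y_l}|^2$. Near $y_l$, the function $w'-\kappa r^2\log|z_{y_l}|^2$ differs from $w$ by a constant. So $w'\in\mathcal P(X,\theta)$, with $N$ new poles of weight $\kappa r^2$.

By \eqref{eq:mass}, the total mass has decreased by $N\kappa^nr^{2n}\ge c_nm$, where $c_n=\kappa^n/(2\cdot50^n)$. All of this decrease takes place in $U$, since $w'=w$ near $X\setminus U$.
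\end{proof}

The constant $c_n$ does not depend on $w$. The lemma can therefore be iterated, however degenerate the forms $\theta_w$ become.

\subsection{Proof of Theorem~\ref{thm:closed}}

Put $U=X\setminus A$ and $m=\int_A\theta^n>0$. Every closed set is the zero set of a smooth non-negative function. Multiplying such a function by a small negative constant gives $w_0\in C^\infty(X)$ with
\[
\theta_{w_0}>0,\qquad w_0=0\text{ on }A,\qquad w_0<0\text{ on }U.
\]
By (F3), $\int_A\theta_{w_0}^n=m$.

Repeated use of Lemma~\ref{lem:absorb} gives a decreasing sequence $w_j\in\mathcal P(X,\theta)$. Each $w_j$ equals $w_0$ near $A$, and $\int_U\theta_{w_j}^n\to0$. Hence
\begin{equation}\label{eq:limitmass}
\int_X\theta_{w_j}^n\longrightarrow m.
\end{equation}
Each step keeps the earlier poles and their weights. Let $(x_i,\lambda_i)$ be the family of all poles. By \eqref{eq:mass} and \eqref{eq:limitmass}, $\sum_i\lambda_i^n=\int_U\theta^n$.

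Consider the decreasing limits
\[
w=\lim_jw_j,\qquad p=\lim_jP[w_j].
\]
We have $w=0$ on $A$, so $w$ is $\theta$-psh. Also $w\le w_0<0$ on $U$. Thus $\{w=0\}=A$. Since $w\le w_j$, \eqref{eq:finitegreen} gives $P[w]_\I\le P[w_j]$ for all $j$. Therefore
\[
w\le P[w]_\I\le p\le0.
\]

By (F3), $\one_A\theta_w^n=\one_A\theta^n$. Using (F1), \eqref{eq:finitegreen} and \eqref{eq:limitmass}, we find
\[
m\le\int_X\theta_w^n\le\int_X\theta_p^n\le\lim_j\int_X\theta^n_{P[w_j]}=m.
\]
So $\theta_w^n=\one_A\theta^n$, and $w$ and $p$ have the same positive mass. Both vanish on $A$, which carries $\theta_w^n$. By (F4), $w=p$. In particular $w=P[w]_\I$.

Every candidate in \eqref{eq:green} is at most $P[w_j]$ for all $j$, hence at most $p$. Conversely, $w$ is itself a candidate. Thus the function $u$ in \eqref{eq:green} satisfies
\begin{equation}\label{eq:decrease}
u=w=\lim_jP[w_j],
\end{equation}
and it has the stated properties. The last assertion of the theorem follows from this and \eqref{eq:contact}. \qed

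\section{Partial equilibrium measures of compact sets}\label{sec:general}

\subsection{Bounded obstacles in a K\"ahler class}

\begin{proposition}\label{prop:bounded}
Let $(Y,\omega)$ be a compact K\"ahler manifold of dimension $n$, let $\varphi\in\PSH(Y,\omega)$ be bounded, and put $\mu=\omega_\varphi^n$. For every Borel set $B\subseteq Y$ and every $\varepsilon>0$ there is $w\in\mathcal P(Y,\omega)$ with
\[
\big\|\omega^n_{P[w](\varphi)}-\one_B\,\mu\big\|\le16\varepsilon.
\]
\end{proposition}

\begin{proof}
Choose a smooth function $\chi:Y\to[0,1]$ with $\int_Y|\chi-\one_B|\,\dd\mu<\varepsilon$. Since $\chi(1-\chi)\le|\chi-\one_B|$, we also have $\int_Y\chi(1-\chi)\,\dd\mu<\varepsilon$. Put $F=\{\chi\ge1/2\}$ and $U=Y\setminus F$. Then
\begin{equation}\label{eq:chi}
(1-\chi)\one_F\le2\chi(1-\chi),\qquad \one_F\ge\chi-2\chi(1-\chi).
\end{equation}

By \cite{BK07}, there are smooth functions $f_j$ decreasing to $\varphi$ with $\omega_{f_j}>0$. By \cite{BT82}, $\omega_{f_j}^n\rightharpoonup\mu$. Also $\delta_j:=\int_Y(f_j-\varphi)\,\dd\mu\to0$. From \eqref{eq:chi}, for large $j$,
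\begin{equation}\label{eq:F}
\int_F(1-\chi)\,\omega_{f_j}^n\le3\varepsilon,\qquad \int_F\omega_{f_j}^n\ge\mu(B)-4\varepsilon.
\end{equation}

Fix such a $j$. Applying Lemma~\ref{lem:absorb} finitely many times gives $w\in\mathcal P(Y,\omega)$ with $w\le f_j$, $w=f_j$ near $F$, and $\int_U\omega_w^n\le\varepsilon$. Put
\[
p=P[w](f_j),\qquad \psi=P[w](\varphi).
\]
Then $\psi\le p$ and $w\le p\le f_j$. By \eqref{eq:finitegreen}, $\psi\simeq p\simeq w$, so these three potentials have the same mass.

\medskip\noindent\emph{Step 1: the measure of $p$.}
We have $p=f_j$ on $F$, so (F3) gives $\one_F\,\omega_p^n=\one_F\,\omega_{f_j}^n$. The same identity holds for $w$. Since the total masses agree, $\int_U\omega_p^n=\int_U\omega_w^n\le\varepsilon$. By \eqref{eq:F},
\begin{equation}\label{eq:p}
\int_Y(1-\chi)\,\omega_p^n\le4\varepsilon,\qquad \int_Y\omega_p^n\ge\mu(B)-4\varepsilon.
\end{equation}

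\medskip\noindent\emph{Step 2: comparison of $p$ and $\psi$.}
Let $\Theta=\sum_{a=0}^{n-1}\omega_p^a\wedge\omega_\psi^{n-1-a}$, where the products are non-pluripolar. This is a closed positive current with $\int_Y\omega\wedge\Theta\le n\int_Y\omega^n$ \cite{BEGZ10}. On $Y\setminus Z_w$, where the following integrals are taken, we have
\[
\omega_p^n-\omega_\psi^n=\ddc(p-\psi)\wedge\Theta.
\]

By (F2), $\omega_\psi^n\le\mu$, and $\psi=\varphi$ almost everywhere for $\omega_\psi^n$. The function $p-\psi$ is bounded and non-negative, and $p\le f_j$. So (F5) gives
\[
\int\dd(p-\psi)\wedge\dc(p-\psi)\wedge\Theta
=\int(p-\psi)(\omega_\psi^n-\omega_p^n)
\le\int(f_j-\varphi)\,\omega_\psi^n\le\delta_j.
\]
Choose $C_\chi$ with $\dd\chi\wedge\dc\chi\le C_\chi\,\omega$. By (F5) and the Cauchy--Schwarz inequality,
\[
\Big|\int\chi\,(\omega_\psi^n-\omega_p^n)\Big|
=\Big|\int\dd\chi\wedge\dc(p-\psi)\wedge\Theta\Big|
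\le\Big(nC_\chi\,\delta_j\int_Y\omega^n\Big)^{1/2}.
\]
This bound does not depend on $w$. We may therefore assume that $j$ was chosen so large that it is at most $\varepsilon$.

\medskip\noindent\emph{Step 3: conclusion.}
Put $\mu'=\omega_\psi^n$. It has the same mass as $\omega_p^n$. So \eqref{eq:p} and Step~2 give
\[
\int_Y(1-\chi)\,\dd\mu'\le5\varepsilon,\qquad \mu'(Y)\ge\mu(B)-4\varepsilon.
\]
Since $\mu'\le\mu$, the first inequality implies $\mu'(Y\setminus B)\le6\varepsilon$. Using $\mu'\le\mu$ again,
\[
\|\mu'-\one_B\mu\|=2\mu'(Y\setminus B)+\mu(B)-\mu'(Y)\le16\varepsilon.\qedhere
\]
\end{proof}

\subsection{Passing to modifications}

We return to a big class $\{\theta\}$ and a weighted compact set $(K,v)$. Say that $u\in\PSH(X,\theta)$ is \emph{of K\"ahler type} if there is a smooth modification $\pi:Y\to X$ with
\[
\pi^*\theta_u=\omega+[D],
\]
where $\omega$ is a K\"ahler form and $D$ is an effective $\mathbb Q$-divisor. Such a $u$ has mass $\int_Y\omega^n>0$. It satisfies \eqref{eq:analytic}, so Lemma~\ref{lem:monotone} applies to it.

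By the Fujita approximation theorem of Boucksom \cite[Theorem~1.4]{Bo02}, there are potentials of K\"ahler type with mass arbitrarily close to $\mu_\eq(X)$, the volume of $\{\theta\}$. The coefficients of $D$ can be made rational because the K\"ahler cone is open.

\begin{lemma}\label{lem:step}
Let $u$ be of K\"ahler type, let $B\subseteq X$ be a Borel set, and let $\varepsilon>0$. There is $u'\preceq u$ of K\"ahler type with $\|\mu_{u'}-\one_B\mu_u\|\le\varepsilon$.
\end{lemma}

\begin{proof}
Let $\pi$, $\omega$, $D$ be as above. For $\psi\in\PSH(Y,\omega)$, let $\psi^\flat\in\PSH(X,\theta)$ be defined by $\pi^*\psi^\flat=\pi^*u+\psi$. The map $\psi\mapsto\psi^\flat$ is an order-preserving bijection onto $\{h\in\PSH(X,\theta):h\preceq u\}$. To see that it is onto, note that $\pi^*h-\pi^*u$ is $\omega$-psh outside $D$ and bounded above, so it extends across $D$. Non-pluripolar measures put no mass on analytic sets, so
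\[
\theta^n_{\psi^\flat}=\pi_*\omega_\psi^n.
\]

By Lemma~\ref{lem:monotone}, $P[u](\varphi_\eq)=\varphi^\flat$ for a bounded $\varphi\in\PSH(Y,\omega)$, and $\mu_u=\pi_*\omega_\varphi^n$. Apply Proposition~\ref{prop:bounded} to $\varphi$, $\pi^{-1}(B)$ and $\varepsilon/16$. Let $w\in\mathcal P(Y,\omega)$ be the resulting potential, and put $u'=w^\flat$. Blowing up $Z_w$ and using \eqref{eq:blowup} shows that $u'$ is of K\"ahler type.

A function $h\preceq u'$ satisfies $h\le\varphi_\eq$ if and only if $h\le\varphi^\flat$. Hence $P[u'](\varphi_\eq)=\big(P[w](\varphi)\big)^\flat$, and so $\mu_{u'}=\pi_*\omega^n_{P[w](\varphi)}$. Pushing forward does not increase total variation, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

Choose $u_0$ of K\"ahler type with mass at least $\mu_\eq(X)-\varepsilon/2$. Since $\mu_{u_0}\le\mu_\eq$, we have $\mu_{u_0}(B)\ge\mu_\eq(B)-\varepsilon/2$. Lemma~\ref{lem:step} gives potentials $u_j\preceq u_{j-1}$ of K\"ahler type with
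\[
\|\mu_{u_j}-\one_B\,\mu_{u_{j-1}}\|\le2^{-j-1}\varepsilon,\qquad j\ge1.
\]
It follows that
\begin{equation}\label{eq:iterate}
\mu_{u_j}(X\setminus B)\longrightarrow0,\qquad \mu_{u_j}(X)\ge\mu_{u_j}(B)\ge\mu_\eq(B)-\varepsilon.
\end{equation}

The $\I$-model potentials $p_j=P[u_j]_\I\simeq u_j$ decrease and have supremum zero. Their limit $u$ is therefore $\theta$-psh. It is $\I$-model, since $P[u]_\I\le P[p_j]_\I=p_j$ for all $j$. The sets $\{p_j=0\}$ decrease to $\{u=0\}$. So \eqref{eq:contact} and \eqref{eq:iterate} give
\[
\int_X\theta_u^n=\int_{\{u=0\}}\theta^n=\lim_j\int_X\theta^n_{p_j}\ge\mu_\eq(B)-\varepsilon>0.
\]
By Lemma~\ref{lem:monotone}, $\mu_u$ has this mass, and $\mu_u\le\mu_{u_j}\le\mu_\eq$ for all $j$. By \eqref{eq:iterate}, $\mu_u(X\setminus B)=0$. This proves the first assertion.

The set $\{\mu:0\le\mu\le\mu_\eq\}$ is weakly closed and contains every $\mu_u$. Conversely, let $\mu$ be a non-zero element of it. Partition $K$ into finitely many Borel sets $K_l$ of small diameter. The measure $\mu_\eq$ has no atoms, so each $K_l$ contains a Borel set $B_l$ with $\mu_\eq(B_l)=\mu(K_l)$. Put $B=\bigcup_lB_l$. As the diameters tend to zero, $\one_B\mu_\eq$ tends weakly to $\mu$. By the first assertion, each $\one_B\mu_\eq$ is a limit of partial equilibrium measures. Finally, the zero measure is a limit of non-zero elements of the set. \qed

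\begin{remark}\label{rem:circle}
One cannot take $\varepsilon=0$. Let $X=\mathbb P^1$, let $\theta=\ddc\log(1+|z|^2)$, let $K$ be the unit circle, and let $v=-\log2$. Identify a $\theta$-psh function $h$ with the subharmonic function $h+\log(1+|z|^2)$. Then $\varphi_\eq=\max(\log|z|^2,0)$, and $\mu_\eq$ is the uniform measure on $K$.

Let $u$ be $\I$-model with $\mu_u$ different from $0$ and $\mu_\eq$, and put $f=P[u](\varphi_\eq)$. Then $f-\varphi_\eq$ is subharmonic and negative on one of the two components of $X\setminus K$. By symmetry we may assume that this is the unit disc. By the maximum principle there is $c\in(0,1)$ with $f\le g$, where
\[
g=c\max(\log|z|^2,-1)\ \text{ for }|z|\le1,\qquad g=\log|z|^2\ \text{ for }|z|\ge1.
\]
The function $g$ is subharmonic and $g\le\varphi_\eq$, so $f=P[u](g)$. By (F2),
\[
\mu_u\le\one_K\,\ddc g=(1-c)\,\mu_\eq.
\]
Hence $\one_B\mu_\eq$ is not a partial equilibrium measure when $0<\mu_\eq(B)<1$.
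\end{remark}

\section{Quantization}\label{sec:quant}

\subsection{Projections with the same density of states}

We work in the setting of Corollary~\ref{cor:BM}. That of Theorem~\ref{thm:spectral} is the special case $K=X$, $v=0$, with $\sigma$ proportional to $\theta^n=\mu_\eq$. For a subspace $V\subseteq H^0(X,L^k)$ and $f\in C^0(K)$, we have
\[
\frac{n!}{k^n}\tr\big(\Pi_VT_k(f)\big)=\int_Kf\,\dd\beta(V).
\]
Also $\beta(V)+\beta(V^\perp)=\beta(H^0(X,L^k))\rightharpoonup\mu_\eq$. So every weak limit of densities of states lies between $0$ and $\mu_\eq$.

\begin{lemma}\label{lem:proj}
Suppose that $\beta(V_k)\rightharpoonup\mu$ and $\beta(V_k')\rightharpoonup\one_B\mu_\eq$, where $B$ is a Borel set. Then
\[
\limsup_{k\to\infty}\frac{n!}{k^n}\|\Pi_{V_k}-\Pi_{V_k'}\|_1\le\big(2\mu_\eq(X)\,\|\mu-\one_B\mu_\eq\|\big)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $\chi:K\to[0,1]$ be continuous, and put $T=T_k(\chi)$ and $\Pi=\Pi_{V_k}$. Since $0\le T\le1$, the Hilbert--Schmidt norm satisfies
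\[
\|\Pi-T\|_2^2=\tr\Pi-2\tr(\Pi T)+\tr T^2\le\tr\big(\Pi(1-T)\big)+\tr\big((1-\Pi)T\big).
\]
After multiplication by $n!/k^n$, the right-hand side converges to
\[
\int(1-\chi)\,\dd\mu+\int\chi\,\dd(\mu_\eq-\mu).
\]
As $\chi\to\one_B$ in $L^1(\mu_\eq)$, this tends to $\|\mu-\one_B\mu_\eq\|$. The corresponding quantity for $V_k'$ tends to zero. By the triangle inequality,
\[
\limsup_{k\to\infty}\frac{n!}{k^n}\|\Pi_{V_k}-\Pi_{V_k'}\|_2^2\le2\|\mu-\one_B\mu_\eq\|.
\]
It remains to use $\|\cdot\|_1^2\le h^0(X,L^k)\,\|\cdot\|_2^2$ and $n!\,k^{-n}h^0(X,L^k)\to\mu_\eq(X)$.
\end{proof}

The next statement is a Szeg\H o type theorem. See \cite{ZZ19} for the smooth case and \cite{Fi25b} for Toeplitz operators attached to Bernstein--Markov measures. We include a short derivation from Theorem~\ref{thm:general}.

\begin{lemma}\label{lem:szego}
If $\mu_\eq(\{H=E\})=0$, then $\beta(S_k)\rightharpoonup\one_{\{H<E\}}\mu_\eq$.
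\end{lemma}

\begin{proof}
Let $\mu$ be a subsequential weak limit of $\beta(S_k)$. Among all subspaces $V$, the quantity $\tr(\Pi_V(E-\hat H_k))$ is largest for $V=S_k$. Replacing $\hat H_k$ by $T_k(H)$ changes these traces by $o(k^n)$, uniformly in $V$. Taking $V=H^0(X,L^k\otimes\I(ku))$ and using \eqref{eq:DX}, we obtain
\[
\int(E-H)\,\dd\mu\ge\int(E-H)\,\dd\mu_u\qquad\text{for every }u.
\]
By the last assertion of Theorem~\ref{thm:general}, it follows that
\[
\int(E-H)\,\dd\mu\ge\int_{\{H<E\}}(E-H)\,\dd\mu_\eq.
\]
Since $0\le\mu\le\mu_\eq$ and $\mu_\eq(\{H=E\})=0$, this forces $\mu=\one_{\{H<E\}}\mu_\eq$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:BM}]
Let $B=\{H<E\}$. Theorem~\ref{thm:general} gives potentials $u$ with $\|\mu_u-\one_B\mu_\eq\|$ arbitrarily small. If $\mu_\eq(B)=0$, apply it instead to a set of small positive mass. Now combine \eqref{eq:DX}, Lemma~\ref{lem:szego} and Lemma~\ref{lem:proj}.
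\end{proof}

\subsection{Proof of Theorem~\ref{thm:spectral}}

We keep the notation of the proof of Theorem~\ref{thm:closed}. The function $|f|^2|z|^{-2k\lambda}$ is integrable near $0$ exactly when $\ord_0f>k\lambda-n$. Since $u\le w_j$ for all $j$, we have
\begin{equation}\label{eq:inclusion}
H^0(X,L^k\otimes\I(ku))\subseteq W_k.
\end{equation}

Write $\beta(V_k)=b_k\,\theta^n$. The leading term of the Bergman kernel expansion \cite[Chapter~4]{MM07} gives
\begin{equation}\label{eq:upper}
b_k\le1+o(1)\ \text{ uniformly on }X,\qquad \sup_X|s|^2_{h_L^k}\le Ck^n\|s\|^2\ \text{ for }s\in H^0(X,L^k).
\end{equation}

We first prove the decay. Let $M\subseteq X\setminus A$ be compact. By \eqref{eq:decrease}, the upper semicontinuous functions $P[w_j]$ decrease to $u$, which is negative on $M$. So $\sup_MP[w_j]<0$ for some $j$, which we fix.

For rational $t\in(0,1)$ we have $tw_j\in\mathcal P(X,\theta)$. As $t$ increases to $1$, the functions $P[tw_j]$ decrease. Their limit is non-positive and has Lelong number at least $\lambda_i$ at each pole $x_i$ of $w_j$. By \eqref{eq:finitegreen}, it is at most $P[w_j]$. By compactness again, there are $t<1$ and $c>0$ with $P[tw_j]\le-c$ on $M$.

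Let $s\in W_k$ have norm one. By \eqref{eq:upper}, the function
\[
\frac1k\log\frac{|s|^2_{h_L^k}}{Ck^n}
\]
is $\theta$-psh and non-positive. Its Lelong number at $x_i$ is at least $\lambda_i-n/k$. For large $k$, this is at least $t\lambda_i$ at each of the finitely many poles of $w_j$. By \eqref{eq:finitegreen}, the function is then at most $P[tw_j]$. Hence $|s|^2_{h_L^k}\le Ck^ne^{-ck}$ on $M$.

At each point, the sum $\sum_j|s_j|^2$ over an orthonormal basis of $V_k$ equals the supremum of $|s|^2$ over unit vectors $s\in V_k$. With \eqref{eq:inclusion}, this gives $b_k\le n!\,Ce^{-ck}$ on $M$ for both choices of $V_k$.

By dominated convergence, $\int_{X\setminus A}b_k\,\theta^n\to0$. On the other hand, \eqref{eq:DX}, \eqref{eq:inclusion} and Theorem~\ref{thm:closed} give
\[
\liminf_{k\to\infty}\int_Xb_k\,\theta^n\ge\int_X\theta_u^n=\int_A\theta^n.
\]
Together with $b_k\le1+o(1)$, this shows that $b_k\to\one_A$ in $L^1(\theta^n)$. This proves (ii).

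Since $\{H=E\}$ has volume zero, Lemma~\ref{lem:szego} gives $\beta(S_k)\rightharpoonup\one_A\theta^n$. Part (i) now follows from (ii) and Lemma~\ref{lem:proj}. \qed

\begin{remark}
Theorem~\ref{thm:spectral} treats one energy level at a time. In general the resulting potentials $u_E$ cannot be chosen concave in $E$, as they would be for a test curve. Indeed, by (F1) and the log-concavity of the volume \cite{DDL21}, concavity would force
\[
E\longmapsto\Big(\int_{\{H\le E\}}\theta^n\Big)^{1/n}
\]
to be concave. This property can be destroyed by composing $H$ with an increasing function.
\end{remark}

\begin{thebibliography}{BBWN11}
\footnotesize

\bibitem[BT82]{BT82} E. Bedford, B. A. Taylor, A new capacity for plurisubharmonic functions, \emph{Acta Math.} 149 (1982), 1--40.

\bibitem[BB10]{BB10} R. Berman, S. Boucksom, Growth of balls of holomorphic sections and energy at equilibrium, \emph{Invent. Math.} 181 (2010), 337--394.

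\bibitem[BBWN11]{BBWN11} R. Berman, S. Boucksom, D. Witt Nystr\"om, Fekete points and convergence towards equilibrium measures on complex manifolds, \emph{Acta Math.} 207 (2011), 1--27.

\bibitem[BK07]{BK07} Z. B{\l}ocki, S. Ko{\l}odziej, On regularization of plurisubharmonic functions on manifolds, \emph{Proc. Amer. Math. Soc.} 135 (2007), 2089--2093.

\bibitem[Bo02]{Bo02} S. Boucksom, On the volume of a line bundle, \emph{Internat. J. Math.} 13 (2002), 1043--1063.

\bibitem[BEGZ10]{BEGZ10} S. Boucksom, P. Eyssidieux, V. Guedj, A. Zeriahi, Monge--Amp\`ere equations in big cohomology classes, \emph{Acta Math.} 205 (2010), 199--262.

\bibitem[CG09]{CG09} D. Coman, V. Guedj, Quasiplurisubharmonic Green functions, \emph{J. Math. Pures Appl.} 92 (2009), 456--475.

\bibitem[DDL18]{DDL18} T. Darvas, E. Di Nezza, C. H. Lu, Monotonicity of nonpluripolar products and complex Monge--Amp\`ere equations with prescribed singularity, \emph{Anal. PDE} 11 (2018), 2049--2087.

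\bibitem[DDL21]{DDL21} T. Darvas, E. Di Nezza, C. H. Lu, Log-concavity of volume and complex Monge--Amp\`ere equations with prescribed singularity, \emph{Math. Ann.} 379 (2021), 95--132.

\bibitem[DX24]{DX24} T. Darvas, M. Xia, The volume of pseudoeffective line bundles and partial equilibrium, \emph{Geom. Topol.} 28 (2024), 1957--1993.

\bibitem[DT21]{DT21} E. Di Nezza, S. Trapani, Monge--Amp\`ere measures on contact sets, \emph{Math. Res. Lett.} 28 (2021), 1337--1352.

\bibitem[Fi25a]{Fi25a} S. Finski, Toeplitz operators, submultiplicative filtrations and weighted Bergman kernels, preprint (2025).

\bibitem[Fi25b]{Fi25b} S. Finski, Bernstein--Markov measures and Toeplitz theory, preprint (2025).

\bibitem[LMMQ26]{LMMQ26} B. Liu, X. Ma, G. Marinescu, X. Qin, Strong transcendental holomorphic Morse inequality on compact K\"ahler manifolds, arXiv:2612.11167.

\bibitem[MM07]{MM07} X. Ma, G. Marinescu, \emph{Holomorphic Morse inequalities and Bergman kernels}, Progress in Mathematics 254, Birkh\"auser, 2007.

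\bibitem[RWN17]{RWN17} J. Ross, D. Witt Nystr\"om, Envelopes of positive metrics with prescribed singularities, \emph{Ann. Fac. Sci. Toulouse Math.} 26 (2017), 687--728.

\bibitem[Sa82]{Sa82} M. Sakai, \emph{Quadrature domains}, Lecture Notes in Mathematics 934, Springer, 1982.

\bibitem[To26]{To26} V. Tosatti, Transcendental Morse inequality on K\"ahler manifolds, arXiv:2608.30153.

\bibitem[Tr21]{Tr21} A. Trusiani, Multipoint Okounkov bodies, \emph{Ann. Inst. Fourier} 71 (2021), 2595--2646.

\bibitem[WN19]{WN19} D. Witt Nystr\"om, Monotonicity of non-pluripolar Monge--Amp\`ere masses, \emph{Indiana Univ. Math. J.} 68 (2019), 579--591.

\bibitem[Wo21]{Wo21} J. Wolff, Sur les s\'eries $\sum A_k/(z-\alpha_k)$, \emph{C. R. Acad. Sci. Paris} 173 (1921).

\bibitem[ZZ19]{ZZ19} S. Zelditch, P. Zhou, Central limit theorem for spectral partial Bergman kernels, \emph{Geom. Topol.} 23 (2019), 1961--2004.

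\end{thebibliography}

\end{document}
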